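\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\ent}{ent}

\begin{document}
\title[A short proof of the Myhill property]{A short proof of the Myhill property for strongly irreducible subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ceccherini-Silberstein and Coornaert showed that pre-injective cellular automata on a strongly irreducible subshift over an amenable group are surjective. We give a short proof of their theorem which uses no entropy, no tilings, and no separated sets.
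\end{abstract}

\maketitle

\section{Introduction}

Fix a group $G$ and a finite set $A$. A \emph{configuration} is a map $x \colon G \to A$. The set $A^G$ of all configurations is compact for the product of the discrete topologies, and $G$ acts on it by the rule $gx(h) = x(g^{-1}h)$. By a \emph{subshift} we mean a subset $X \subset A^G$ which is closed and invariant under this action.

One calls $X$ \emph{strongly irreducible} when some finite set $\Delta \subset G$ has the following gluing property: for all $x_1,x_2 \in X$ and all finite sets $\Omega_1,\Omega_2 \subset G$ with $\Omega_1\Delta^{-1} \cap \Omega_2 = \varnothing$, some element of $X$ agrees with $x_1$ on $\Omega_1$ and with $x_2$ on $\Omega_2$. Any larger finite set has the same property, so we shall always take $1_G \in \Delta$.

The \emph{cellular automata} on $X$ are the continuous $G$-equivariant maps $\tau \colon X \to X$. Such a map is \emph{pre-injective} if two distinct elements of $X$ that differ at only finitely many places never have the same image. The subshift has the \emph{Myhill property} if all of its pre-injective cellular automata are surjective.

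This terminology comes from the Garden of Eden theorem of Moore \cite{moore} and Myhill \cite{myhill}, according to which surjectivity and pre-injectivity are equivalent for cellular automata on $A^{\Z^2}$. Ceccherini-Silberstein, Mach\`i and Scarabotti \cite{cms} replaced $\Z^2$ by any finitely generated amenable group, and Fiorenzi \cite{fiorenzi-strongly} treated strongly irreducible subshifts of finite type over these groups. Without the finite type assumption, Moore's implication can fail \cite{fiorenzi-sofic}. Myhill's implication survives, by the following theorem of Ceccherini-Silberstein and Coornaert \cite[Theorem 1.1]{cc}. Our purpose is to give a simpler proof of it.

\begin{theorem}
\label{t:main}
Suppose that $G$ is an amenable group, of any cardinality, and that $A$ is a finite set. If $X \subset A^G$ is a strongly irreducible subshift, then every pre-injective cellular automaton $\tau \colon X \to X$ is surjective.
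\end{theorem}

The proof in \cite{cc} combines two results on entropy, each of which uses strong irreducibility. One says that $\tau(X)$ has the same entropy as $X$ \cite[Theorem 5.1]{cc}. It is obtained by gluing all the patterns on a large F\o lner set into a fixed configuration. The other says that proper subshifts of $X$ have smaller entropy \cite[Proposition 4.2]{cc}. It requires a tiling of $G$, an estimate for the density of the tiles, and an induction over the tiles. In extending the theorem to expansive actions of countable amenable groups, Li \cite[Section 3]{li} found a shorter route to the second result: he chooses a maximal separated subset of each F\o lner set, performs simultaneous gluings along each of its subsets, and sums by the binomial formula. The division into two entropy statements is kept in \cite{li} and in the later generalizations \cite{cc-uniform,huang}.

We make two changes. First, instead of counting patterns on a finite set $F$, we take \emph{a largest set of configurations of $X$ that agree outside $F$}. Pre-injectivity applies to this set directly, and its maximality removes the need for the first entropy statement. Second, we give a configuration the weight $t^n$, where $n$ is the number of places in $F$ at which it shows a pattern missing from $\tau(X)$. Inserting \emph{one} copy of this pattern yields a differential inequality for the total weight. Since two copies are never inserted together, there is nothing to keep apart, and neither a tiling nor a separated set has to be constructed. The theorem then comes down to the single line \eqref{e:chain}.

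Several ingredients are borrowed. Playing a gain in the volume against a loss on the boundary is the original idea of Moore and Myhill. Counting by local insertions of bounded multiplicity is done in \cite[Lemma 4.1]{cc} and \cite[Proposition 3.1]{li}, which are the closest predecessors of our Lemma \ref{l:count}, and much earlier in Kesten's pattern theorem \cite{kesten}. Bounding a partition function through its logarithmic derivative is a standard device of statistical mechanics. Our use of it is modelled on the occupancy method of Davies, Jenssen, Perkins and Roberts \cite{djpr}, and differential inequalities derived from local modifications also appear in the work of Aizenman and Grimmett \cite{ag}. We are not aware of an earlier proof of the Myhill property using either this device or the extremal choice above.

Strong irreducibility enters only once, to insert a fixed pattern. For this reason the argument also gives a result of Fiorenzi \cite[Corollary 2.21]{fiorenzi-sofic} which is not a special case of Theorem \ref{t:main} (the terms are explained in Section \ref{s:sofic}).

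\begin{corollary}
\label{c:sofic}
Irreducible sofic subshifts over $\Z$ have the Myhill property.
\end{corollary}

Section \ref{s:background} fixes the notation. Section \ref{s:insertable} contains two lemmas on the insertion of patterns, from which Theorem \ref{t:main} is deduced in Section \ref{s:proof}. These three sections rely on none of the works cited. Corollary \ref{c:sofic} is derived in Section \ref{s:sofic}.

\section{Background material}
\label{s:background}

In this section and the next, $G$ is any group, $A$ is a finite set, and $X \subset A^G$ is a nonempty subshift.

\subsection{General notation}
For a finite set $D \subset G$, the elements of $A^D$ are called \emph{patterns}, and we put $X_D = \{x|_D : x \in X\}$.

Given a finite set $F \subset G$, write $x \sim_F y$ when $x$ and $y$ agree outside $F$. The equivalence classes of $\sim_F$ in $X$ will be called \emph{$F$-classes}. Each has at most $|A|^{|F|}$ elements, so there is an $F$-class $Z$ of maximal cardinality. If $F' \supset F$ is finite and $W$ is an $F'$-class, then
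\begin{equation}
\label{e:split}
|W| \leq |A|^{|F' \setminus F|}\,|Z|,
\end{equation}
because sorting the elements of $W$ by their restriction to $F' \setminus F$ divides $W$ into $F$-classes.

\subsection{Cellular automata}
Let $\tau \colon X \to X$ be a cellular automaton. The map $x \mapsto \tau(x)(1_G)$ is locally constant on the compact space $X$, so it depends only on $x|_M$ for some finite $M \subset G$, called a \emph{memory set}. By equivariance, $\tau(x)(g)$ depends only on $x|_{gM}$. Hence
\begin{equation}
\label{e:memory}
x \sim_F y \quad \Longrightarrow \quad \tau(x) \sim_{FM^{-1}} \tau(y).
\end{equation}

\subsection{Amenable groups}
As in \cite{cc}, we define amenability by F\o lner's condition: $G$ is \emph{amenable} if, for every finite $E \subset G$ and every $\varepsilon > 0$, there is a nonempty finite $F \subset G$ with $|FE \setminus F| < \varepsilon |F|$.

\section{Insertable sets of patterns}
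\label{s:insertable}

Let $D$ and $E$ be nonempty finite subsets of $G$ and let $P \subset A^D$. We say that $P$ \emph{occurs} in a configuration $x$ \emph{at} $g \in G$ if $(g^{-1}x)|_D \in P$. This depends only on $x|_{gD}$. For Theorem \ref{t:main}, the set $P$ will consist of a single pattern.

\begin{definition}
The set $P$ is \emph{$E$-insertable} in $X$ if, for all $x \in X$ and $g \in G$, there is $y \in X$ such that $y \sim_{gE} x$ and $P$ occurs in $y$ at $g$. It is \emph{insertable} if it is $E$-insertable for some $E$.
\end{definition}

Since $X$ is invariant, it is enough to check this for $g = 1_G$. The condition persists when $E$ is enlarged.

\begin{lemma}
\label{l:insert}
Suppose that $X$ is strongly irreducible, with gluing set $\Delta$, and let $p \in X_D$. Then $\{p\}$ is $D\Delta^{-1}$-insertable in $X$.
\end{lemma}

\begin{proof}
Let $x \in X$. For each finite $\Omega \subset G \setminus D\Delta^{-1}$, the closed set
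\[
C(\Omega) = \{y \in X : y|_D = p \text{ and } y|_\Omega = x|_\Omega\}
\]
is nonempty by strong irreducibility. As $C(\Omega) \cap C(\Omega') = C(\Omega \cup \Omega')$, compactness gives a point $y$ common to all these sets. It satisfies $y|_D = p$ and $y \sim_{D\Delta^{-1}} x$.
\end{proof}

\begin{lemma}
\label{l:count}
Suppose that $P$ is $E$-insertable in $X$. Then there is a constant $c > 0$ such that, for every finite $F \subset G$ and every $FE$-class $W$, the set
\[
V = \{x \in W : P \text{ occurs in } x \text{ at no element of } F\}
\]
satisfies $|V| \leq e^{-c|F|}\,|W|$.
\end{lemma}

\begin{proof}
Put $k = |ED^{-1}|$, $q = |A|^{|E|}$, and $c = 1/(kq)$. Let $n(x)$ be the number of elements of $F$ at which $P$ occurs in $x$. The polynomial
\[
f(t) = \sum_{x \in W} t^{n(x)}
\]
satisfies $f(0) = |V|$ and $f(1) = |W|$.

Fix $g \in F$ and let $W_g$ be the set of $y \in W$ in which $P$ occurs at $g$. Since $gE \subset FE$, insertability provides a map $\varphi \colon W \to W_g$ with $\varphi(x) \sim_{gE} x$ for all $x$. Each fiber of $\varphi$ lies in a $gE$-class and so has at most $q$ elements. Moreover $n(\varphi(x)) \leq n(x) + k$, because a new occurrence at $h$ requires $hD$ to meet $gE$, that is, $h \in gED^{-1}$. For $0 < t \leq 1$ we therefore have
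\[
t^k f(t) \leq \sum_{x \in W} t^{n(\varphi(x))} \leq q \sum_{y \in W_g} t^{n(y)}.
\]
Now sum over $g \in F$. Each $y \in W$ belongs to exactly $n(y)$ of the sets $W_g$, so
\[
|F|\,t^k f(t) \leq q \sum_{y \in W} n(y)\,t^{n(y)} = q\,t f'(t).
\]
Thus $f'(t) \geq ck|F|\,t^{k-1} f(t)$, which shows that $e^{-c|F|t^k} f(t)$ is nondecreasing on $[0,1]$. Comparing its values at $0$ and $1$ gives the result.
\end{proof}

\section{Proof of the main result}
\label{s:proof}

We first show that the image of a pre-injective cellular automaton cannot avoid an insertable set. No irreducibility is assumed here.

\begin{theorem}
\label{t:insertable}
Suppose that $G$ is amenable and that $\tau \colon X \to X$ is a pre-injective cellular automaton on a nonempty subshift $X \subset A^G$. If $P \subset A^D$ is insertable in $X$, then $\tau(x)|_D \in P$ for some $x \in X$.
\end{theorem}

\begin{proof}
Suppose not. By equivariance, $P$ then occurs nowhere in any element of $\tau(X)$. Let $M$ be a memory set for $\tau$. Choose $E$ containing $\{1_G\} \cup M^{-1}$ such that $P$ is $E$-insertable, and let $c > 0$ be given by Lemma \ref{l:count}.

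Let $F \subset G$ be finite and let $Z$ be an $F$-class of maximal cardinality. By \eqref{e:memory}, the set $\tau(Z)$ lies in a single $FE$-class $W$, and hence in the subset $V \subset W$ of Lemma \ref{l:count}. Using in turn pre-injectivity, Lemma \ref{l:count}, and \eqref{e:split}, we obtain
\begin{equation}
\label{e:chain}
|Z| = |\tau(Z)| \leq e^{-c|F|}\,|W| \leq e^{-c|F|}\,|A|^{|FE \setminus F|}\,|Z|.
\end{equation}
Thus $c|F| \leq |FE \setminus F| \log |A|$ for every finite $F \subset G$, which contradicts amenability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $y \in X$. For every nonempty finite $D \subset G$, the set $\{y|_D\}$ is insertable by Lemma \ref{l:insert}, so some element of $\tau(X)$ agrees with $y$ on $D$ by Theorem \ref{t:insertable}. Hence $y$ is in the closure of $\tau(X)$. As $\tau(X)$ is compact, $y \in \tau(X)$.
\end{proof}

\begin{remark}
The two lemmas also give the version for two subshifts \cite[Corollary 5.2]{cc}. Its statement involves the entropy $\ent(X)$, which is the upper limit of $|\Omega|^{-1}\log|X_\Omega|$ as $\Omega$ runs through a fixed F\o lner net.

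Let $\tau \colon X \to Y$ be a pre-injective, non-surjective cellular automaton between nonempty strongly irreducible subshifts $X \subset A^G$ and $Y \subset B^G$. Pick a pattern $p \in Y_D \setminus \tau(X)_D$, and choose $E$ and $c$ as above for the insertion of $\{p\}$ in $Y$. Let $\Delta$ be a gluing set for $X$ and put $F = \Omega\Delta^{-1}$. By Lemma \ref{l:insert}, every $F$-class of $X$ has at least $|X_\Omega|$ elements, while every $FE$-class of $Y$ has at most $|Y_{FE}|$. The first inequality in \eqref{e:chain} therefore yields
\[
|X_\Omega| \leq e^{-c|F|}\,|Y_{FE}| \leq e^{-c|\Omega|}\,|B|^{|\Omega\Delta^{-1}E \setminus \Omega|}\,|Y_\Omega|,
\]
whence $\ent(X) \leq \ent(Y) - c$. So when the entropies are equal, pre-injectivity implies surjectivity.
\end{remark}

\section{Irreducible sofic subshifts over $\Z$}
\label{s:sofic}

A subshift $X \subset A^\Z$ is \emph{sofic} if it is the set of labels of the bi-infinite paths in a finite directed graph $\GG$ whose edges are labeled by elements of $A$. It is \emph{irreducible} if, whenever the words $u$ and $u'$ appear in $X$, so does some word of the form $uwu'$. For an irreducible sofic subshift, $\GG$ can be taken strongly connected \cite[Section 3.3]{lind-marcus}. Such a subshift need not be strongly irreducible, as the orbit of the sequence $\cdots 0101 \cdots$ shows.

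\begin{proof}[Proof of Corollary \ref{c:sofic}]
Let $X$ be presented by a strongly connected graph $\GG$ with $r$ vertices, let $\tau \colon X \to X$ be a pre-injective cellular automaton, and let $w$ be a nonempty word appearing in $X$. At each vertex $v$ there is a closed path $\gamma_v$ whose label contains $w$. Replacing these paths by suitable powers, we may assume that they all have the same length $\ell$. Put $D = \{0,1,\dots,r\ell - 1\}$ and let $P \subset A^D$ be the set of words of length $r\ell$ that contain $w$.

Let $x \in X$ be the label of a path $(e_n)_{n \in \Z}$. There are $0 \leq i < j \leq r$ such that the edges $e_{i\ell}$ and $e_{j\ell}$ start at the same vertex $v$. Replace $e_{i\ell} \cdots e_{j\ell - 1}$ by $j - i$ copies of $\gamma_v$. The label $y \in X$ of the new path satisfies $y \sim_D x$ and $y|_D \in P$. Hence $P$ is insertable, and $w$ appears in $\tau(X)$ by Theorem \ref{t:insertable}. Since $w$ was arbitrary and $\tau(X)$ is closed and invariant, $\tau(X) = X$.
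\end{proof}

\end{document}
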